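\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{hypo}[theo]{Hypothesis}
\theoremstyle{definition}
\newtheorem{exe}[theo]{Example}

\newcommand{\1}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PE}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MM}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title[Approximation and selection of quasi-stationary distributions]{Stochastic approximation of quasi-stationary distributions: convergence under uniqueness and selection of the minimal QSD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the algorithm that restarts a killed Markov chain, at each death, from its weighted occupation measure. For any Feller kernel on a Polish space, we show that the limit points of this measure are almost surely mixtures of quasi-stationary distributions (QSDs). On a compact space, uniqueness of the QSD is therefore enough for convergence, and the minorization and survival assumptions of Bena\"im, Cloez and Panloup can be removed. We then prove that the algorithm selects the minimal QSD for a class of chains that may have infinitely many, including every irreducible birth--death chain that has one. Selection holds on average for all admissible weights. It holds pathwise throughout the class if and only if the total weight grows at most polynomially.
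\end{abstract}

\maketitle

{\footnotesize
\noindent\textbf{Keywords.} Quasi-stationary distributions; stochastic approximation; reinforced random walks; selection principle; complete monotonicity.

\noindent\textbf{AMS-MSC.} 60J05; 60J10; 60F15; 65C20.
}

\section{Introduction}

A Markov chain that dies in finite time may look stationary for a long while before it does. This regime is described by \emph{quasi-stationary distributions} (QSDs), the laws preserved by the dynamics conditioned on survival. They solve a nonlinear equation, and a chain may have none, one or infinitely many.

Aldous, Flannery and Palacios \cite{AFP} proposed to simulate them with a single particle. When killed, the particle restarts from a point drawn from its own occupation measure $\mu_n$. Convergence of $\mu_n$ was proved for finite irreducible chains in \cite{AFP,BC,BGZ}. Bena\"im, Cloez and Panloup \cite{BCP} extended it to Feller chains on compact spaces, under a minorization condition and a uniform comparison of survival probabilities. Later work covers diffusions \cite{WRS,BCV,PR}, interacting dynamics \cite{AP} and non-compact spaces \cite{MV}, under ellipticity, minorization or Lyapunov conditions.

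When there are several QSDs, one asks which of them the algorithm selects. Bena\"im, Berah and Germain \cite{BBG} recently answered this for generic finite reducible chains. On infinite irreducible chains the natural candidate is the \emph{minimal} QSD, the one that dies fastest. The same question for Fleming--Viot systems is discussed in \cite{GJ}, and has been solved for particular models such as those of \cite{AFGJ,T}. For the present algorithm the closest result is due to Mailler and Villemonais \cite{MV}. It requires constant weights, a bounded mean lifetime, a Lyapunov function and uniform convergence of conditioned laws. This leaves out the basic example, a random walk with negative drift killed at the origin. In \cite[Section 8.2]{BCP}, selection was not expected for chains that do not come down from infinity.

This paper has two aims. The first is to show that, in the setting of \cite{BCP}, \emph{uniqueness of the QSD alone implies almost sure convergence}. The second is to prove a selection principle that needs no spectral gap, recurrence or monotonicity, and to find the exact range of weights for which it holds.

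Our starting point differs from the ODE method. If $K$ is the kernel of the chain, we observe that every limit point $\mu$ satisfies $\mu(I-K)^j\ge0$ for all $j$. By the argument behind Hausdorff's moment theorem \cite[Section VII.3]{F}, $\mu$ is then a mixture of QSDs. A quantitative version, with $j$ growing in time, gives selection. Two ideas in that part have precedents. Turning an exponential rate into a ratio limit by binomial concentration goes back to Kingman and Orey \cite{KO}. Identifying the minimal QSD through the average killing rate is in the spirit of Tough \cite{T}.

\textbf{Outline.} Section \ref{s:main} gives the setting and the results, and Section \ref{s:ex} the examples, including the one that shows sharpness. The proofs occupy Sections \ref{s:pre} to \ref{s:proofs}. Section \ref{s:ext} contains an extension and lists what is left open.

\section{Setting and Main Results}\label{s:main}

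\subsection{Notation and Setting}
Let $\MM$ be a Polish space and $\PP(\MM)$ the set of its probability measures, with the weak topology. We fix a kernel $K$ on $\MM$ with $0<K\1\le1$, and write $\kappa=\1-K\1$ for the killing probability. The kernel is \emph{Feller} if it preserves bounded continuous functions.

A \emph{QSD with rate} $\theta\in(0,1]$ is a probability $\nu$ with $\nu K=\theta\nu$. It is \emph{minimal} if no QSD has a smaller rate. A \emph{mixture of QSDs} is a measure $\int\nu_\theta\,m(d\theta)$, where $m$ is a probability on $(0,1]$, the map $\theta\mapsto\nu_\theta$ is measurable, and $\nu_\theta$ is a QSD with rate $\theta$ for $m$-almost every $\theta$.

Given positive weights $(\eta_n)$ with $\eta_0=1$, the algorithm is the process adapted to a filtration $(\FF_n)$ and defined by $X_0=x_0$ and
\[
\PE(X_{n+1}\in\cdot\mid\FF_n)=K(X_n,\cdot)+\kappa(X_n)\mu_n,\qquad
w_n=\sum_{k=0}^n\eta_k\delta_{X_k},\qquad \mu_n=\frac{w_n}{W_n},
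\]
where $W_n=\sum_{k\le n}\eta_k$. We put
\[
\gamma_n=\frac{\eta_n}{W_n},\qquad t_n=\sum_{k=0}^n\gamma_k,\qquad \bar\mu_n=\frac1{t_n}\sum_{k=0}^n\gamma_k\mu_k .
\]
The following condition is that of \cite{BCP}. \emph{It is assumed throughout the paper.}

\begin{hypo}[Step sizes]\label{h:step}
The sequence $(\gamma_n)$ is non-increasing, $t_n\to\infty$ and $\gamma_n\log n\to0$.
\end{hypo}

For comparison, \cite[Theorem 2.5]{BCP} states that $K$ has a unique QSD, to which $\mu_n$ converges almost surely, when $\MM$ is compact and the following hold.
\begin{itemize}
\item[$\mathbf{(H_1)}$] $K$ is Feller.
\item[$\mathbf{(H_2)}$] $\inf_nK^n\1(x)<1$ for every $x$.
\item[$\mathbf{(H_3)}$] There are $\Psi\in\PP(\MM)$, $\epsilon>0$ and an open set, accessible from every point, on which $\sum_{n\ge1}K^n(x,\cdot)\ge\epsilon\Psi$.
\item[$\mathbf{(H_4)}$] $\Psi(K^n\1)\ge C(n)\sup_xK^n\1(x)$ for a non-increasing convex function $C\ge0$ with $\int_0^\infty C=\infty$.
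\end{itemize}

\subsection{Main results}
We begin with a statement that uses the Feller property only.

\begin{theo}[Limit points]\label{t:mix}
If $K$ is Feller, then almost surely every limit point of $(\mu_n)$ in $\PP(\MM)$ is a mixture of QSDs.
\end{theo}

\begin{theo}[Convergence on compact spaces]\label{t:conv}
Let $\MM$ be compact and $K$ be Feller.
\begin{itemize}
\item[(i)] If $K$ has a unique QSD $\mu^\star$, then $\mu_n\to\mu^\star$ almost surely.
\item[(ii)] Assume $\mathbf{H_2}$, and that the set of rates of QSDs has empty interior. Then almost surely the limit points of $(\mu_n)$ are QSDs with a common rate. If there are at most countably many QSDs, $(\mu_n)$ converges almost surely to one of them.
\end{itemize}
\end{theo}

Part (i) contains \cite[Theorem 2.5]{BCP}, with $\mathbf{H_2}$--$\mathbf{H_4}$ replaced by the uniqueness that they imply. For $\kappa=0$ and $\eta_n=1$ it is Breiman's strong law \cite{Br}. Uniqueness cannot simply be dropped, since the limit may then be random \cite[Theorem 3.4]{BCP}. Part (ii) extends the convergence statement of \cite{BBG} beyond finite spaces.

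We turn to selection. Set
\[
\rho(x)=\limsup_{k\to\infty}\big(K^k\1(x)\big)^{1/k},\qquad
\rho_\star=\sup_{N\ge1}\Big(\inf_xK^N\1(x)\Big)^{1/N}.
\]
Then $\rho(x)\ge\rho_\star$ for all $x$, and every QSD has rate at least $\rho_\star$.

\begin{hypo}[Extremal starting point]\label{h:sel}
$\rho(x_0)=\rho_\star\in(0,1)$.
\end{hypo}

Thus no starting point dies exponentially faster than $x_0$. Section \ref{s:ex} checks this for classical families of chains. The next theorem involves no topological assumption.

\begin{theo}[Selection]\label{t:sel}
Assume Hypothesis \ref{h:sel}, and let $g$ be bounded and measurable. Almost surely:
\begin{itemize}
\item[(i)] $\displaystyle\frac1{t_n}\sum_{k\le n}\gamma_k\,\big|\mu_k(Kg)-\rho_\star\mu_k(g)\big|\to0$;
\item[(ii)] if $W_n$ grows at most polynomially, then $\mu_n(Kg)-\rho_\star\mu_n(g)\to0$.
\end{itemize}
\end{theo}

Part (ii) covers $\eta_n=(n+1)^q$ for every $q\ge-1$. Its growth condition is necessary, by Proposition \ref{p:sharp}. To obtain tightness we use a form of the asymptotic remoteness condition of \cite{FKMP}, which is automatic on compact spaces:
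\begin{itemize}
\item[$\mathbf{(R)}$] For every $k$, the set $\{K^k\1\le1/2\}$ is relatively compact.
\end{itemize}

\begin{coro}[Convergence to the minimal QSD]\label{c:sel}
Let $K$ be Feller, and assume Hypothesis \ref{h:sel} and $\mathbf R$. Almost surely, $(\bar\mu_n)$ is tight and its limit points are QSDs with rate $\rho_\star$, hence minimal. If $W_n$ grows at most polynomially, the same holds for $(\mu_n)$. When the minimal QSD is unique, these sequences converge to it.
\end{coro}

Finally, let $\MM$ be countable and discrete, and $K$ irreducible. The \emph{decay parameter} $\rho_0=\limsup_kK^k(x,y)^{1/k}$ does not depend on $x,y$, and equals $\sup_kK^k(y,y)^{1/k}$ \cite[Chapter 6]{S}. Every QSD charges all points and has rate at least $\rho_0$. With no further assumption on $K$, the algorithm never selects a non-minimal QSD.

\begin{theo}[Irreducible chains]\label{t:irr}
Let $K$ be irreducible on a countable set. Almost surely:
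\begin{itemize}
\item[(i)] if $(\mu_n)$ converges in $\PP(\MM)$, its limit is a QSD with rate $\rho_0$;
\item[(ii)] if $(\eta_n)$ is non-increasing, every limit point of $(\mu_n)$ in $\PP(\MM)$ is a QSD with rate $\rho_0$.
\end{itemize}
\end{theo}

\section{Examples and applications}\label{s:ex}

\subsection{Compact spaces without $\mathbf{H_3}$ or $\mathbf{H_4}$}
For $K(x,\cdot)=\frac12\delta_{x+\omega}$ on the circle $\mathbb R/\mathbb Z$, with $\omega$ irrational, Lebesgue measure is the only QSD. Theorem \ref{t:conv} applies, while $\mathbf{H_3}$ fails because distinct orbits are disjoint. In the next example only $\mathbf{H_4}$ fails.

\begin{exe}[Kingman's house of cards \cite{Ki}]
On $[0,1]$, let
\[
K(x,dy)=a(1-\sqrt x)\,\delta_x(dy)+b\,dy,\qquad 0<2b<a,\quad a+b<1 .
\]
A QSD with rate $\theta$ solves $(\theta-a+a\sqrt x)\,\nu(dx)=b\,dx$. Positivity forces $\theta\ge a$, and $\theta>a$ would give a total mass below $2b/a<1$. So the unique QSD is
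\[
\mu^\star=\frac{b}{a\sqrt x}\,dx+\Big(1-\frac{2b}a\Big)\delta_0,
\]
and $\mu_n\to\mu^\star$ almost surely. If $x_0\ne0$, the limit has an atom at a point that the particle never visits.

Conditions $\mathbf{H_1}$--$\mathbf{H_3}$ hold, and any $\Psi$ as in $\mathbf{H_3}$ has a bounded density. Decomposing over the number of uniform jumps gives
\[
\sum_na^{-n}\int_0^1K^n\1(x)\,dx=\sum_{j\ge0}2(2b/a)^j<\infty .
\]
Since $K^n\1(0)\ge a^n$, condition $\mathbf{H_4}$ fails.
\end{exe}

\subsection{Countable chains}
Ferrari, Kesten, Mart\'inez and Picco \cite{FKMP} proved, in continuous time, that asymptotic remoteness and an exponential moment of the lifetime yield a QSD. The same two assumptions yield selection.

\begin{prop}[Remote chains]\label{p:remote}
Let $K$ be irreducible on $\N$. Assume that $K^k\1(x)\to1$ as $x\to\infty$ for every $k$, and that $\rho(x_0)<1$. Then $\mathbf R$ and Hypothesis \ref{h:sel} hold, with $\rho_\star=\rho_0$.
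\end{prop}

\begin{proof}
Condition $\mathbf R$ is clear. Fix $r\in(\rho(x_0),1)$ and a nonempty finite set $F$ with $K\1\ge r-\1_F$. Iterating $K^k\1\le r^{-1}(K^{k+1}\1+K^k\1_F)$, and using $r^{-j}K^{k+j}\1(x_0)\to0$, we get
\[
K^k\1(x_0)\le\sum_{j\ge0}r^{-j-1}K^{k+j}\1_F(x_0).
\]
Since $\rho_0\le\rho(x_0)<r$, this gives $\rho(x_0)\le\rho_0$.

Let $0<\theta<\theta'<\rho_0$, and choose $y$ and $N$ with $K^N(y,y)\ge\theta'^N$. The function $\phi=\sum_{k<N}\theta'^{-k}K^k\1_{\{y\}}$ satisfies $K\phi\ge\theta'\phi$. Replacing $N$ by a multiple, we may assume that $\phi>0$ on $F$. For $a$ large, $\psi=\1+a\phi$ then satisfies $K\psi\ge\theta\psi$. Hence $K^k\1\ge\theta^k/\|\psi\|_\infty$, and $\rho_\star\ge\theta$. Thus $\rho_0\le\rho_\star\le\rho(x_0)\le\rho_0$.
\end{proof}

\begin{exe}[Birth--death chains]
Consider an irreducible birth--death chain on $\{1,2,\dots\}$, killed when it steps from $1$ to $0$. If it has a QSD, then $\rho(x_0)<1$ and Proposition \ref{p:remote} applies. The equation $\nu K=\theta\nu$ determines $\nu$ recursively from $\nu(1)$, so the minimal QSD is unique. Hence \emph{whenever a QSD exists, $\mu_n$ converges almost surely to the minimal one}, provided $W_n$ grows at most polynomially.

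For the walk that steps up with probability $p<1/2$ and down with probability $q=1-p$, there is a QSD for every rate in $[2\sqrt{pq},1)$. We obtain
\[
\mu_n(x)\longrightarrow\big(1-\sqrt{p/q}\big)^2\,x\,(p/q)^{(x-1)/2}\qquad\text{almost surely.}
\]
\end{exe}

\subsection{The Ornstein--Uhlenbeck process on a half-line}
This is the example raised in \cite[Section 8.2]{BCP}. Consider its Euler scheme $Y_{n+1}=(1-h)Y_n+\sqrt h\,\xi_{n+1}$, with $0<h<1$ and standard Gaussian $\xi_n$, killed when it becomes negative. Let $\pi$ be the restriction to $[0,\infty)$ of the invariant law of the unkilled scheme.

On $L^2(\pi)$, the operator $K$ is compact, self-adjoint and nonnegative, with a positive integral kernel. Its top eigenvalue $r<1$ is therefore simple, with an eigenfunction $\varphi>0$. As $K(x,\cdot)$ has a density in $L^2(\pi)$, we have $K^k\1(x)\sim c(x)r^k$ with $c(x)>0$. Moreover $K^k\1(x)$ increases to $1$ with $x$. So $\mathbf R$ and Hypothesis \ref{h:sel} hold for every $x_0$, with $\rho_\star=r$.

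A QSD with rate $r$ has a density $\psi$ with respect to $\pi$, and $K\psi=r\psi$. Then $\psi/\varphi$ is nonnegative and harmonic for the Doob transform, which is irreducible with finite invariant measure $\varphi^2\pi$. So $\psi/\varphi$ is constant. Corollary \ref{c:sel} thus gives convergence to $\varphi\pi/\pi(\varphi)$.

\subsection{The growth condition on the weights}
Let $\MM=\{1/2,1\}^{\N}$, let $S$ be the shift, and set $K(a,\cdot)=a_0\,\delta_{Sa}$. This kernel is Feller on a compact space, and $\rho_\star=1/2$. The only QSD with rate $1/2$ is the Dirac mass $\nu^\star$ at the constant sequence $1/2$.

\begin{prop}[Sharpness of polynomial growth]\label{p:sharp}
Suppose that $W_n$ is not bounded by any polynomial in $n$. Then there is a starting point satisfying Hypothesis \ref{h:sel} for which $\limsup_n\mu_n(K\1)\ge2/3$ almost surely. In particular $(\mu_n)$ diverges, although $\bar\mu_n\to\nu^\star$.
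\end{prop}

\noindent\textbf{Outline of the proofs.} Section \ref{s:pre} derives a balance identity and an upper bound on the growth of $w_n$. Iterating the identity a fixed number of times gives complete monotonicity (Section \ref{s:cm}). Iterating it about $\log W_n$ times gives a ratio limit theorem (Section \ref{s:ratio}). The main results and Proposition \ref{p:sharp} are deduced in Section \ref{s:proofs}.

\section{Preliminaries}\label{s:pre}

Below, $C$ denotes a finite constant that may be random and may change from line to line. It never depends on $n$ or $k$. We measure time with the clock
\[
u_n=\sum_{k<n}\Delta_k,\qquad \Delta_k=\frac{\kappa(X_k)\,\eta_{k+1}}{W_k}\le\frac{\gamma_{k+1}}{1-\gamma_{k+1}},
\]
and note that $u_{n+1}$ is $\FF_n$-measurable. For a real sequence $a$, put $(Ja)_n=\sum_{k<n}\Delta_ka_k$. The operator $J$ preserves order and, by comparison with an integral,
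\begin{equation}\label{e:J}
(Je^{cu})_n\le c^{-1}e^{cu_n}\qquad(c>0).
\end{equation}

For bounded measurable $g$, consider the martingale
\[
M_n(g)=\sum_{k<n}\eta_{k+1}\big(g(X_{k+1})-Kg(X_k)-\kappa(X_k)\mu_k(g)\big).
\]
Rearranging this sum gives the \emph{balance identity}
\begin{equation}\label{e:bal}
w_n\big((I-K)g\big)=\big(Jw(g)\big)_n+\eps_n(g),\qquad \eps_n(g)=M_n(g)+R_n(g),
\end{equation}
where $R_n(g)=g(x_0)-\eta_nKg(X_n)+\sum_{k<n}(\eta_{k+1}-\eta_k)Kg(X_k)$.

Let $P_n=1+\sum_{k<n}(\eta_{k+1}-\eta_k)^+$. Then $\eta_k\le P_n$ for $k\le n$, and $|R_n(g)|\le2\|g\|_\infty P_n$. Since $(\gamma_n)$ is non-increasing,
\begin{equation}\label{e:eta}
\eta_{k+1}-\eta_k\le\gamma_{k+1}\eta_{k+1},\qquad\text{so that}\qquad P_n\le\sum_{k\le n}\gamma_k\eta_k .
\end{equation}
Also $W_n=\prod_{k=1}^n(1-\gamma_k)^{-1}$. Hence $\log W_n\sim t_n\to\infty$ and $P_n=o(W_n)$.

\begin{lem}[The error is negligible]\label{l:noise}
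For every bounded measurable $g$, $\eps_n(g)=o(W_n)$ almost surely.
\end{lem}

\begin{proof}
It remains to treat $M_n(g)$, and we may assume that $\|g\|_\infty\le1$. Let $I_j=\{k:2^j<W_k\le2^{j+1}\}$. Since $W_k\le(1-\gamma_1)^{-k}$, the elements of $I_j$ exceed a fixed positive multiple of $j$. So $\Gamma_j=\max_{k\in I_j}\gamma_k$ is $o(1/\log j)$, and $\sum_{k\in I_j}\eta_k^2\le4^{j+1}\Gamma_j$.

By the maximal form of Azuma's inequality, the partial sums of the increments of $M(g)$ over $I_j$ exceed $\epsilon2^j$ in absolute value with probability at most $2\exp(-\epsilon^2/(32\Gamma_j))$. This is summable for every $\epsilon>0$. Almost surely these partial sums are $o(2^j)$, and adding up the blocks gives the claim.
\end{proof}

\begin{lem}[The clock]\label{l:clock}
Let $B_n=(JW)_n$. Then $B_n\le W_n$, and
\[
B_n/W_n-\mu_n(\kappa)\to0,\qquad u_n=\sum_{k\le n}\gamma_k\mu_k(\kappa)+o(t_n).
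\]
\end{lem}

\begin{proof}
We have $B_n=\sum_{k<n}\kappa(X_k)\eta_{k+1}\le W_n$. The first limit is \eqref{e:bal} for $g=\1$, since $M_n(\1)=0$. The last assertion follows by summation by parts:
\[
u_n=\sum_{k<n}\frac{B_{k+1}-B_k}{W_k}=\frac{B_n}{W_n}+\sum_{k=1}^n\frac{\gamma_k}{1-\gamma_k}\,\frac{B_k}{W_k}.\qedhere
\]
\end{proof}

\begin{lem}[Upper bound on growth]\label{l:up}
Let $f\ge0$ be bounded and measurable, with $\limsup_k(K^kf(x_0))^{1/k}\le\rho<1$. Almost surely, for every $\theta\in(\rho,1)$ there is $C$ such that
\[
w_n(K^kf)\le C\,\theta^k\,e^{u_n/(1-\theta)}\qquad\text{for all }n,k\ge0 .
\]
\end{lem}

\begin{proof}
It is enough to treat rational $\theta$. Take $\theta_0\in(\rho,\theta)$ and $h=\sum_k\theta_0^{-k}K^kf$. Then $h(x_0)<\infty$, $Kh\le\theta_0h$ and $K^kf\le\theta^kh$. By induction, $\E h(X_n)<\infty$ for all $n$.

Put $c=\theta_0/(1-\theta)$ and $Y_n=w_n(h)+c\,\eta_{n+1}h(X_n)$. Since $1+c<1/(1-\theta)$, \eqref{e:eta} gives $\eta_{n+1}+c\,\eta_{n+2}\le\eta_{n+1}/(1-\theta)$ for large $n$. For such $n$,
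\[
\E[Y_{n+1}\mid\FF_n]\le w_n(h)+\frac{\eta_{n+1}}{1-\theta}\big(\theta_0h(X_n)+\kappa(X_n)\mu_n(h)\big)\le\Big(1+\frac{\Delta_n}{1-\theta}\Big)Y_n .
\]
Thus $e^{-u_n/(1-\theta)}Y_n$ is a nonnegative supermartingale from a deterministic time on. It is almost surely bounded.
\end{proof}

\section{Complete monotonicity}\label{s:cm}

The next lemma is the key observation.

\begin{lem}[Positivity of differences]\label{l:pos}
Let $g\ge0$ be bounded and measurable. Almost surely,
\[
\liminf_n\mu_n\big((I-K)^jg\big)\ge0\qquad\text{for all }j\ge0 .
\]
\end{lem}

\begin{proof}
By \eqref{e:bal} and Lemma \ref{l:noise}, every bounded measurable $\varphi$ satisfies
\[
\mu_n\big((I-K)\varphi\big)=\sum_{k<n}\frac{\kappa(X_k)\eta_{k+1}}{W_n}\,\mu_k(\varphi)+o(1)\qquad\text{almost surely.}
\]
The coefficients are nonnegative, their sum is at most $1$, and each tends to $0$ as $n\to\infty$. So $\liminf\mu_n(\varphi)\ge0$ implies $\liminf\mu_n((I-K)\varphi)\ge0$. We conclude by induction on $j$.
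\end{proof}

We fix a countable family $\mathcal D$ of bounded continuous nonnegative functions with the following property: a finite signed measure that is nonnegative on $\mathcal D$ is a nonnegative measure. One may take the functions $\min(1,l\,d(\cdot,U^c))$, with $l\in\N$ and $U$ a finite union of sets from a countable base. In particular $\mathcal D$ separates finite measures. We write
\[
b_{N,k}(t)=\binom Nkt^k(1-t)^{N-k}
\]
for the Bernstein polynomials.

\begin{lem}[Characterization of mixtures]\label{l:haus}
A probability $\mu$ is a mixture of QSDs if and only if $\mu(I-K)^j\ge0$ for all $j\ge0$.
\end{lem}

\begin{proof}
Necessity is clear. For sufficiency, note that each $\mu\,b_{N,k}(K)$ is a nonnegative measure. Hence
\[
\mathbf m_N=\sum_{k=0}^N\delta_{k/N}\otimes\mu\,b_{N,k}(K)
\]
is a probability on $[0,1]\times\MM$ with second marginal $\mu$. The sequence $(\mathbf m_N)$ is therefore tight. Let $\mathbf m$ be a limit point.

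For $p\in\N$, the polynomial $\sum_k(k/N)^pb_{N,k}(t)$ has degree at most $p$, and its coefficients converge to those of $t^p$. So
\[
\int t^pg(x)\,\mathbf m(dt,dx)=\mu(K^pg)
\]
for bounded continuous $g$, hence for bounded measurable $g$. Disintegrate $\mathbf m=m(dt)\nu_t(dx)$. For all $p$,
\[
\int t^p\,\nu_t(Kg)\,m(dt)=\mu(K^{p+1}g)=\int t^p\,t\,\nu_t(g)\,m(dt).
\]
Polynomials are dense in $C([0,1])$, so $\nu_t(Kg)=t\nu_t(g)$ for $m$-almost every $t$, simultaneously for all $g\in\mathcal D$. Thus $\nu_tK=t\nu_t$, and $t>0$ because $K\1>0$.
\end{proof}

We also need a version that does not pass to a limit measure. Recall Hausdorff's theorem \cite[Section VII.3]{F}: a sequence $(s_k)$ is the moment sequence of a finite positive measure on $[0,1]$ if and only if it is \emph{completely monotone}, that is, $\sum_i(-1)^i\binom jis_{k+i}\ge0$ for all $j,k$.

\begin{lem}[Reduction to the killing rate]\label{l:red}
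Let $0\le g\le1$ be measurable. Almost surely,
\[
\liminf_n\Big(\mu_n(K\1)-\rho_\star-\big|\mu_n(Kg)-\rho_\star\mu_n(g)\big|\Big)\ge0 .
\]
\end{lem}

\begin{proof}
For each rational $\theta\in(0,\rho_\star)$ choose $N$ with $K^N\1\ge\theta^N$. We apply Lemma \ref{l:pos} to the countably many functions $K^kg$, $K^k(\1-g)$ and $K^k(K^N\1-\theta^N)$.

Every subsequence has a further one along which $\mu_n(K^kg)$ and $\mu_n(K^k(\1-g))$ converge for all $k$. The two limit sequences are completely monotone, so they are the moments of positive measures $m'$ and $m''$. Let $m=m'+m''$. The moments of the signed measure $(t^N-\theta^N)\,m(dt)$ are completely monotone too, so this measure is nonnegative. Hence $m$ is carried by $[\rho_\star,1]$, and
\[
\Big|\int(t-\rho_\star)\,m'(dt)\Big|\le\int(t-\rho_\star)\,m(dt).
\]
This is the required inequality along the subsequence.
\end{proof}

\section{A ratio limit theorem}\label{s:ratio}

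In this section $0\le f\le1$ is measurable, and one of the following holds:
\begin{itemize}
\item[(a)] $f=\1$ and $W_n$ grows at most polynomially;
\item[(b)] $(\eta_n)$ is non-increasing.
\end{itemize}

\begin{lem}[Uniform bound on the error]\label{l:unif}
There is $\beta\in(0,1)$ such that, almost surely, for all $n,k\ge0$,
\[
|\eps_n(K^kf)|\le C(k+1)^3\big(1+w_n(f)+w_n(K^kf)\big)^\beta .
\]
\end{lem}

\begin{proof}
Fix $p>1/2$. Write $g=K^kf$, $M=M(g)$ and
\[
\xi_k=\sup_n\frac{|M_n|}{(1+\langle M\rangle_n)^p}.
\]
The martingale with increments $(M_n-M_{n-1})/(1+\langle M\rangle_n)^p$ has bracket at most $\int_0^\infty(1+x)^{-2p}dx$. By summation by parts and Doob's inequality, $\E\xi_k^2$ is bounded uniformly in $k$. So $\sum_k\xi_k^2/(k+1)^2<\infty$ and $\xi_k\le C(k+1)$ almost surely. Since $g^2\le g$,
\[
\langle M\rangle_n\le P_n\sum_{j<n}\eta_{j+1}\E[g(X_{j+1})\mid\FF_j]\le P_n\min\big(W_n,\;w_n(g)+|M_n|\big).
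\]

In case (a), $n\gamma_n\le t_n=O(\log n)$. Hence $\gamma_n\le CW_n^{-a}$ for some $a\in(0,1)$, and \eqref{e:eta} gives $P_n\le CW_n^{1-a}$. Then $\langle M\rangle_n\le CW_n^{2-a}$, and it suffices to take $p<1/(2-a)$.

In case (b), $P_n=1$. With $p=2/3$ we get $|M_n|\le\xi_k(1+w_n(g)+|M_n|)^{2/3}$. Distinguishing whether $|M_n|\le1+w_n(g)$ or not, we find
\[
|M_n|\le2\xi_k(1+w_n(g))^{2/3}+4\xi_k^3 .
\]
In both cases $|R_n(g)|\le2P_n$ obeys the required bound as well.
\end{proof}

\begin{prop}[Ratio limit]\label{p:ratio}
Assume (a) or (b), and let $\rho\in(0,1)$. Suppose that $K^kf(x_0)>0$ for some $k$, that $\limsup_k(K^kf(x_0))^{1/k}\le\rho$, and that
\begin{equation}\label{e:pers}
\text{for every }\theta\in(0,\rho)\text{ there is }N\ge1\text{ with }K^Nf\ge\theta^Nf .
\end{equation}
Then $w_n(Kf)/w_n(f)\to\rho$ almost surely on $\{u_n\to\infty\}$.
\end{prop}

\begin{proof}
Put $\lambda=1/(1-\rho)$. We fix a path on which $u_n\to\infty$ and the bounds of Lemmas \ref{l:up} and \ref{l:unif} hold.

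\textbf{Step 1} (Lower bound on growth). By \eqref{e:bal}, Lemma \ref{l:unif} and induction on $k$, there are constants $C_k$ with
\[
w_n(K^{k+1}f)+\big(Jw(K^kf)\big)_n\le C_k\big(1+w_n(f)\big).
\]
The left side is at least $K^kf(x_0)\,u_n$. So $w_n(f)\to\infty$, and $\eps_n(K^kf)=o(w_n(f))$ for each $k$.

Take $\theta$ and $N$ as in \eqref{e:pers}, and set $\phi=\sum_{k<N}\theta^{-k}K^kf$. Then $\phi\ge f$ and $K\phi\ge\theta\phi$. By \eqref{e:bal}, the sequence $y_n=(Jw(\phi))_n$ satisfies $y_n\le(1-\theta+o(1))w_n(\phi)$. Therefore
\[
y_{n+1}=y_n+\Delta_nw_n(\phi)\ge y_n\Big(1+\frac{\Delta_n}{1-\theta+o(1)}\Big).
\]
Since $\Delta_n\to0$ and $y_n>0$ eventually, $\liminf u_n^{-1}\log y_n\ge1/(1-\theta)$. Also $y_n\le C(1+w_n(f))$. Letting $\theta\uparrow\rho$, we obtain
\begin{equation}\label{e:low}
\liminf_nu_n^{-1}\log w_n(f)\ge\lambda .
\end{equation}

\textbf{Step 2} (Bernstein decomposition). Lemma \ref{l:up}, with $\theta$ close to $\rho$, and Lemma \ref{l:unif} give $b\in[1,\lambda)$ such that
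\[
|\eps_n(K^kf)|\le C(k+1)^3e^{bu_n}\qquad\text{for all }n,k .
\]
Choose $c>0$ with $b+c\log4<\lambda$, and from now on let $N=\lceil cu_n\rceil$. For $0\le k\le N$, set
\[
p_k=w_n\big(b_{N,k}(K)f\big),\qquad q_k=\binom Nk\big(J^{N-k}w(K^kf)\big)_n\ge0 .
\]
The identities $\sum_kb_{N,k}(t)=1$ and $\sum_k\frac kNb_{N,k}(t)=t$ give
\begin{equation}\label{e:p}
\sum_kp_k=w_n(f),\qquad\sum_k\frac kN\,p_k=w_n(Kf).
\end{equation}
Iterating \eqref{e:bal}, we have as sequences
\[
w\big((I-K)^jg\big)=J^jw(g)+\sum_{l<j}J^{j-1-l}\eps\big((I-K)^lg\big).
\]
Take $g=K^kf$ and $j=N-k$. Expanding $(I-K)^l$ shows that $|\eps_m((I-K)^lg)|\le C2^lN^3e^{bu_m}$ for all $m$. By \eqref{e:J} and $b\ge1$, this bound is preserved by $J$. Summing over $l$ and $k$, and using \eqref{e:low},
\begin{equation}\label{e:pq}
\sum_k|p_k-q_k|\le CN^34^Ne^{bu_n}=o\big(w_n(f)\big).
\end{equation}

\textbf{Step 3} (Concentration). Given $\epsilon\in(0,1-\rho)$, choose $\theta\in(\rho,\rho+\epsilon)$ with $1/(1-\theta)<\lambda+2c\epsilon^2$. By Lemma \ref{l:up} and \eqref{e:J},
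\[
q_k\le Ce^{u_n/(1-\theta)}\,b_{N,k}(\theta).
\]
Hoeffding's inequality for the binomial law and \eqref{e:low} then give
\[
\sum_{k:\,|k/N-\theta|>\epsilon}q_k\le2Ce^{u_n/(1-\theta)-2\epsilon^2N}=o\big(w_n(f)\big).
\]
With \eqref{e:p} and \eqref{e:pq}, this yields $|w_n(Kf)-\theta w_n(f)|\le(\epsilon+o(1))w_n(f)$. Since $\epsilon$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:mix}}
Almost surely, Lemma \ref{l:pos} holds for all $g\in\mathcal D$. Let $\mu$ be a limit point. The functions $(I-K)^jg$ are bounded and continuous, so $\mu((I-K)^jg)\ge0$. Hence $\mu(I-K)^j\ge0$ for all $j$, and Lemma \ref{l:haus} applies. \qed

\subsection{Proof of Theorem \ref{t:conv}}
(i) The space $\PP(\MM)$ is compact, and $\mu^\star$ is the only mixture of QSDs.

(ii) We use two published results.
\begin{itemize}
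\item By \cite[Propositions 4.5 and 5.1, Theorem 5.2]{BCP}, under $\mathbf{H_1}$ and $\mathbf{H_2}$ the kernel $A=\sum_nK^n$ is bounded. Moreover the limit set $L$ of $(\mu_n)$ is almost surely internally chain transitive for a semi-flow whose orbits are increasing time changes of $s\mapsto\mu e^{sA}/\mu e^{sA}\1$.
\item By \cite[Proposition 6.4]{B}, suppose that a continuous function $V$ is constant along the orbits in a compact invariant set $\Lambda$ and strictly increasing along all other orbits. If $V(\Lambda)$ has empty interior, then every internally chain transitive set lies in $\Lambda$, and $V$ is constant on it.
\end{itemize}
The set of mixtures is compact by Lemma \ref{l:haus}, and contains $L$ by Theorem \ref{t:mix}. Rates are bounded away from $1$ because $A$ is bounded. If $\mu=\int\nu_\theta\,m(d\theta)$, then
\[
\mu e^{sA}=\int e^{s/(1-\theta)}\nu_\theta\,m(d\theta),
\]
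so the semi-flow preserves mixtures. The $s$-derivative of $V(\mu)=\mu K\1$ along an orbit is the covariance of $\theta$ and $1/(1-\theta)$ under the tilted law. It is positive unless $m$ is a Dirac mass, that is, unless $\mu$ is a QSD. We apply the second result to the semi-flow restricted to mixtures, with $\Lambda$ the set of QSDs.

Finally, the QSDs with a given rate form a convex set. If there are at most countably many, this set has at most one element. \qed

\subsection{Proof of Theorem \ref{t:sel} and Corollary \ref{c:sel}}
By linearity we may assume that $0\le g\le1$. Lemma \ref{l:up} with $f=\1$ gives $\log W_n\le u_n/(1-\theta)+C$ for every $\theta\in(\rho_\star,1)$. Hence $u_n\to\infty$, and $\liminf u_n/t_n\ge1-\rho_\star$. By Lemma \ref{l:clock},
\[
\limsup_n\frac1{t_n}\sum_{k\le n}\gamma_k\big(\mu_k(K\1)-\rho_\star\big)\le0 .
\]
Together with Lemma \ref{l:red}, this proves (i).

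For (ii), condition \eqref{e:pers} holds for $f=\1$ and $\rho=\rho_\star$, by definition of $\rho_\star$. Proposition \ref{p:ratio} gives $\mu_n(K\1)\to\rho_\star$, and Lemma \ref{l:red} concludes.

For the corollary, let $\nu_n$ be $\bar\mu_n$, or $\mu_n$ when $W_n$ grows at most polynomially. Almost surely, $\nu_n(Kg)-\rho_\star\nu_n(g)\to0$ for all $g\in\mathcal D$ and all $g=K^k\1$. Thus $\nu_n(K^k\1)\to\rho_\star^k$, and
\[
\limsup_n\nu_n\big(\{K^k\1>1/2\}\big)\le2\rho_\star^k .
\]
Each $\nu_n$ has finite support, so $\mathbf R$ gives tightness. By the Feller property, every limit point $\nu$ satisfies $\nu K=\rho_\star\nu$. \qed

\subsection{Proof of Theorem \ref{t:irr}}
The kernel is Feller, so limit points are mixtures of QSDs with rates at least $\rho_0$. This settles the case $\rho_0=1$. Suppose that $\rho_0<1$. For $y\in\MM$, the function $f=\1_{\{y\}}$ satisfies the assumptions on $f$ in Lemma \ref{l:up} and Proposition \ref{p:ratio}, with $\rho=\rho_0$.

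(i) If $\mu_n\to\mu$, then $\mu(f)>0$. Lemma \ref{l:up} gives $\log W_n\le u_n/(1-\theta)+C$ for every $\theta\in(\rho_0,1)$. By Lemma \ref{l:clock}, $u_n/t_n\to\mu(\kappa)$. Hence $\mu K\1\le\rho_0$, and the mixture $\mu$ involves only the rate $\rho_0$.

(ii) If $(u_n)$ is bounded, Lemma \ref{l:up} gives $\mu_n(y)\to0$ for every $y$, and there is no limit point. Otherwise Proposition \ref{p:ratio} shows that every limit point satisfies $\mu K(y)=\rho_0\mu(y)$ for all $y$. \qed

\subsection{Proof of Proposition \ref{p:sharp}}
We place rare long stretches without killing ahead of the particle. Each of them briefly accelerates the growth of $W_n$.

\textbf{Step 1} (The starting point). By assumption $t_n/\log n$ is unbounded. Let $n_i$ be the first $n\ge2$ with $t_n>i^3\log n$. For large $i$,
\[
\gamma_{n_i}\ge i^3\log\frac{n_i}{n_i-1}\ge\frac1{n_i}.
\]
Put $z_i=\lceil i^2\log n_i\rceil$ and $\ell_i=\lceil i\log n_i\rceil$. We keep an infinite set of indices $i$, so sparse that the intervals $[z_i,z_i+\ell_i]$ are disjoint and their union has density zero. Let $a_x=1$ on the \emph{corridors} $[z_i,z_i+\ell_i)$, and $a_x=1/2$ elsewhere. Then $\rho(a)=1/2$, so the starting point $a$ satisfies Hypothesis \ref{h:sel}. We identify $S^xa$ with $x\in\N$, so that $K(x,x+1)=a_x$.

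Apply Lemma \ref{l:up} to $f(x)=4^{-x}$ with $\theta=1/3$. Since $\kappa\le1/2$, we have $u_n\le(1/2+o(1))t_n$. Hence $\mu_n(f)\le e^{-(1/4+o(1))t_n}$, and $\max_{k\le n}X_k\ge t_n/6$ for large $n$.

Fix an integer $D$, and let $T$ be the hitting time of $z_i+D$. For large $i$, the particle crosses $z_i,\dots,z_i+D$ at times $T-D,\dots,T$. Moreover $T\ge z_i$, and $\PE(T\le n_i)\to1$ as $i\to\infty$.

\textbf{Step 2} (A test function). From now on $i$ is large, and we condition on $\FF_T$ on the event $\{T\le n_i\}$. Define
\[
\phi(x)=(8/9)^{(x-z_i-D)^+}\quad\text{for }z_i\le x\le z_i+\ell_i,\qquad\phi(x)=0\quad\text{otherwise.}
\]
On the $i$-th corridor, $\kappa=0$ and $K\phi\ge\frac89\phi$. Elsewhere $\phi\le2\gamma_T\kappa$, because $(8/9)^{\ell_i-D}\le1/n_i\le\gamma_T$.

Let $v_m=u_m-u_T$ and $\sigma=\inf\{m\ge T:W_m>3B_m\}$. For $T\le m<\sigma$ we have $B_{m+1}\le(1+3\Delta_m)B_m$, so
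\begin{equation}\label{e:W}
W_m\le3W_Te^{3v_m}.
\end{equation}
Choose $s>0$ such that $e^{-5y}\le1-\frac92y$ on $[0,6s]$, and set
\[
s_m=\frac{s}{\eta_T}e^{-4v_m},\qquad Z_m=s_m\big(w_m(\phi)+4\eta_m\phi(X_m)\big).
\]
By \eqref{e:eta}, $w_T(\phi)\ge\sum_{m=T-D}^T\eta_m\ge D\eta_T/2$. Thus $Z_T\ge sD/2$.

\textbf{Step 3} (A supermartingale). Let $T\le m<\sigma$. By \eqref{e:W}, $s_mW_m\le3se^{-v_m}/\gamma_T$, and so $s_{m+1}\eta_{m+1}\le2\gamma_Ts_mW_m\le6s$. Since $Z_{m+1}=s_{m+1}(w_m(\phi)+5\eta_{m+1}\phi(X_{m+1}))$,
\[
-\log\E[e^{-Z_{m+1}}\mid\FF_m]\ge s_{m+1}\Big(\big(1+\tfrac92\Delta_m\big)w_m(\phi)+\tfrac92\eta_{m+1}K\phi(X_m)\Big).
\]
As $\Delta_m$ is small, $s_{m+1}(1+\frac92\Delta_m)\ge s_m$. If $X_m$ is in the $i$-th corridor, then $s_{m+1}=s_m$ and $\frac92K\phi(X_m)\ge4\phi(X_m)$. Otherwise $\eta_{m+1}\phi(X_m)\le2\gamma_TW_m\Delta_m$. Also $(\eta_m-\eta_{m+1})^+\le(\gamma_m-\gamma_{m+1})W_m$. The right side is therefore at least $Z_m-d_m$, where
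\[
d_m=4s_mW_m\big(\gamma_m-\gamma_{m+1}+2\gamma_T\Delta_m\big)\le12s\Big(\frac{\gamma_m-\gamma_{m+1}}{\gamma_T}+2e^{-v_m}\Delta_m\Big).
\]
Thus $\exp(-Z_m-\sum_{T\le l<m}d_l)$, stopped at $\sigma$, is a supermartingale, and
\[
\sum_{T\le m<\sigma}d_m\le12s(1+2e)\le80s .
\]

On $\{\sigma=\infty\}$, \eqref{e:W} forces $v_m\to\infty$, and $Z_m\le5s_mW_m\to0$. By Fatou's lemma,
\[
\PE(\sigma=\infty\mid\FF_T)\le e^{80s-sD/2}.
\]
Let $i\to\infty$ and then $D\to\infty$. For every $m_0$, the event $\{W_m\le3B_m\text{ for all }m\ge m_0\}$ has probability zero. By Lemma \ref{l:clock}, $\liminf\mu_n(\kappa)\le1/3$ almost surely.

Finally, Corollary \ref{c:sel} gives $\bar\mu_n\to\nu^\star$. So $\nu^\star$ is the only possible limit of $(\mu_n)$, and it is excluded because $\nu^\star(\kappa)=1/2$. \qed

\section{Extensions}\label{s:ext}

\subsection{Minorized kernels on general spaces}
Theorem \ref{t:irr}(ii) is not tied to countable spaces. Let $K$ be Feller, with $K^l(x,\cdot)\ge f(x)\Psi$ for some $l\ge1$, some $\Psi\in\PP(\MM)$ and some continuous $f$ with $0<f\le1$. Suppose that
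\[
\rho=\limsup_k(\Psi K^kf)^{1/k}\in(0,1)\qquad\text{and}\qquad\limsup_k(K^kf(x_0))^{1/k}\le\rho .
\]
Since $K^{l+k}f\ge\Psi(K^kf)f$, condition \eqref{e:pers} holds, and every QSD has rate at least $\rho$. For non-increasing weights, Lemma \ref{l:up} and Proposition \ref{p:ratio} show that every limit point $\mu$ satisfies $\mu(Kf)=\rho\mu(f)$. By Theorem \ref{t:mix} and $f>0$, it is a QSD with rate $\rho$.

\subsection{What is not proved here}
Theorems \ref{t:mix} and \ref{t:irr} do not assert tightness. We obtain it from $\mathbf R$, while \cite{MV} obtains it from a Lyapunov function in a different regime. When several QSDs share the minimal rate, we locate the limit points but do not decide whether $(\mu_n)$ converges. Finally, we give no rate of convergence, and all results concern discrete time.

\end{document}
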